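\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Lower tails via least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Kozma and Samotij that the naive mean-field approximation governs the lower tail of the number of edges that a binomial random set induces in a hypergraph with bounded codegrees. We condition on a set of coordinates that solves a penalised least-squares problem, and one application of the Cauchy--Schwarz inequality then gives the required approximate independence. The proof also improves the constants in the theorem.
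\end{abstract}

\maketitle

\section{Introduction}

Conditioning a product measure on a rare event destroys independence, but revealing a few coordinates often restores most of it. A uniformly random triangle-free graph is a good example. By a theorem of Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR}, it is typically bipartite, so its edges are strongly correlated through a hidden partition of the vertices. Once a few neighbourhoods have been exposed, the partition is essentially known and the remaining edges behave like independent coin flips.

In such a situation, one expects the logarithmic cost of the rare event to be the least relative entropy of a product measure that realises the event on average. This prediction is known as the naive mean-field approximation. For subgraph counts in $G(n,p)$, it was confirmed by Chatterjee and Varadhan~\cite{CV} for constant $p$ and by Chatterjee and Dembo~\cite{CD} for $p$ decaying as a small power of $n$. The range of densities was then widened in~\cite{CoD,CDP,Eld}. Kozma and Samotij~\cite{KS} reached the optimal range for lower tails, as a consequence of a general theorem on induced subhypergraphs. Their results are an input to the recent works of Chin~\cite{Chin} and of Huang and Li~\cite{HL}. The boundary of this range, where the approximation needs a correction, has been studied by Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} and by Kwan and Pham~\cite{KP}.

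In this paper, we give a new proof of the general theorem of~\cite{KS}. It takes about two pages and uses only the inequalities of Jensen, Markov, and Cauchy--Schwarz.

\subsection{The main result}

Throughout, $\cH$ is a nonempty $r$-uniform hypergraph on a set $V$ of $N$ vertices, and each edge $A$ carries a weight $d_A>0$. We write
\[
  e(\cH) \coloneqq \sum_{A\in\cH} d_A,
  \qquad
  \deg B \coloneqq \sum_{B\subseteq A\in\cH} d_A,
  \qquad
  \Delta_s \coloneqq \max_{|B|=s}\deg B.
\]
For a vector $x$ indexed by $V$, let
\[
  x^A \coloneqq \prod_{v\in A}x_v
  \qquad\text{and}\qquad
  f(x) \coloneqq \sum_{A\in\cH}d_A x^A.
\]
Given $p\in(0,1)$, let $\xi\in\{0,1\}^V$ have independent Bernoulli$(p)$ coordinates and let $R\subseteq V$ be its support. Then $X\coloneqq f(\xi)$ is the total weight of the edges contained in $R$, and its mean is $\mu\coloneqq p^re(\cH)$. The mean-field prediction for $-\log\Pr(X\le\eta\mu)$ is
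\[
  \Phi(\eta) \coloneqq \min\Big\{\sum_{v\in V} i_p(q_v) : q\in[0,1]^V,\ f(q)\le\eta\mu\Big\},
\]
where
\[
  i_p(x) \coloneqq x\log\frac{x}{p}+(1-x)\log\frac{1-x}{1-p} \ge 0.
\]
We use the conventions $0\log 0=0$ and $0^0=1$.

\begin{thm}\label{thm:main}
  Let $p,\eps\in(0,1)$, let $K\ge1$, and set $\lambda\coloneqq\eps^4/(24r^2K^2)$. Suppose that
  \begin{equation}\label{eq:degrees}
    \Delta_s \le K\cdot(\lambda p)^{s-1}\cdot\frac{e(\cH)}{N}
    \qquad\text{for all } s\in\{1,\dotsc,r\}.
  \end{equation}
  Then, for every $\eta\ge0$,
  \[
    -\log\Pr(X\le\eta\mu) \ge (1-\eps)\,\Phi(\eta+\eps).
  \]
\end{thm}

\begin{remark}
  This contains \cite[Theorem~5]{KS} and its polynomial form \cite[Theorem~6]{KS}; we follow the numbering of the April 2021 arXiv version. (There is nothing to prove when $\eps\ge1$, and $K$ may always be increased.) The original statement assumes that $p\le p_0<1$, loses an additive constant in the conclusion, and is proved with $\lambda$ of order $\eps^9(1-p_0)/(r^4K^2)$.
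\end{remark}

\subsection{Subgraphs and arithmetic progressions}

For completeness, we also deduce the two-sided estimates \cite[Theorems~2--4]{KS}. For a $k$-uniform hypergraph $H$, let $m_k(H)$ be the maximum of $(e_F-1)/(v_F-k)$ over all $F\subseteq H$ with at least two edges, and let $m_k(H)\coloneqq1/k$ if $H$ has a single edge. Write $[n]\coloneqq\{1,\dotsc,n\}$ and consider the following two settings.
\begin{enumerate}
\item[(a)] $H$ is a fixed nonempty $k$-uniform hypergraph, $V=\binom{[n]}{k}$, the variable $X$ counts the copies of $H$ in $R$, and $m\coloneqq m_k(H)$.
\item[(b)] $k\ge2$ is fixed, $V=[n]$, the variable $X$ counts the $k$-term arithmetic progressions in $R$, and $m\coloneqq k-1$.
\end{enumerate}
In both cases $X=f(\xi)$ for the hypergraph $\cH$ of the objects being counted, and $\Phi$ refers to this hypergraph.

\begin{thm}\label{thm:applications}
  In either setting, for all $p_0,\eps\in(0,1)$, there is an $L$ such that, whenever $Ln^{-1/m}\le p\le p_0$ and $\eta\in[0,1]$,
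  \[
    (1-\eps)\,\Phi(\eta+\eps) \le -\log\Pr(X\le\eta\mu) \le (1+\eps)\,\Phi\big((1-\eps)\eta\big).
  \]
\end{thm}

\subsection{Organisation of the paper}

Section~\ref{sec:outline} sketches the argument and describes its sources. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:prelim} and~\ref{sec:upper}. Sections~\ref{sec:lower} and~\ref{sec:applications} are needed only for Theorem~\ref{thm:applications}.

\section{Proof outline}\label{sec:outline}

\subsection{The idea}

We keep the framework of~\cite{KS}. Let $Y$ be $\xi$ conditioned on the lower tail event, reveal the coordinates of $Y$ in a small set $W$, and let $q$ be the vector of conditional marginals of the others. The cost of the event is at least the expected value of $\sum_v i_p(q_v)$. The difficulty lies in choosing $W$ so that $f(q)$ is close to the conditional mean of $f(Y)$, which is at most $\eta\mu$.

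We let $W$ be the best set from which to predict the coordinates of $Y$ in mean square, when each element of $W$ has a fixed price. Then no small set $U$ of further coordinates can change the predictions by much. By telescoping, $f(Y)-f(q)$ is a sum of terms $Y_v-q_v$, each multiplied by a polynomial in the other coordinates. This polynomial has an unbiased estimator $G_v$ that reads only $W$ and a sparse random set $U$. As $U$ says little about $Y_v$, the variables $Y_v-q_v$ and $G_v$ are nearly uncorrelated. The estimator does not have to be accurate. Its second moment only has to be of the right order, and this is what~\eqref{eq:degrees} guarantees.

\subsection{Relation to earlier arguments}

The reduction to conditional marginals, the bound~\eqref{eq:domination} below, the use of a random set of additional coordinates, and the final deduction in \S\ref{sec:argument} all come from~\cite{KS}. Our contribution is the proof of Lemma~\ref{lem:key}. It replaces the Pinsker-type inequality \cite[Lemma~16]{KS}, the expansion into covariances \cite[Claim~18]{KS}, and the entropy-increment iteration with its auxiliary random hypergraphs \cite[Lemma~19 and Claim~20]{KS}.

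The principle that revealing a few coordinates removes correlations is known as pinning or correlation rounding, see~\cite{BRS,Mon,RT}. Jain, Koehler, and Risteski~\cite{JKR} applied it to mean-field approximations. Our choice of $W$ is a one-step form of the energy increment familiar from regularity lemmas~\cite{FK}. Telescoping combined with subsampling appears in Nenadov's proof of a dense model theorem~\cite{Nen}, where the sample is required to approximate the sampled function.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\cA\subseteq\{0,1\}^V$ is a nonempty decreasing set and $Y$ is $\xi$ conditioned on $\xi\in\cA$. For $S\subseteq V$, we write $Y_S\coloneqq(Y_v)_{v\in S}$ and $\Ex_S[\,\cdot\,]\coloneqq\Ex[\,\cdot\mid Y_S]$. To a set $W\subseteq V$ we associate the random vector $q$, a function of $Y_W$, given by
\begin{equation}\label{eq:q}
  q_v \coloneqq
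  \begin{cases}
    \Ex_W[Y_v] & \text{if } v\notin W,\\
    p & \text{if } v\in W.
  \end{cases}
\end{equation}

\subsection{Conditional moments}

Given all the other coordinates of $Y$, either $\cA$ allows both values of $Y_v$ or it allows only $0$. The conditional mean of $Y_v$ is thus either $p$ or $0$. Applying this to the elements of a set $B$ one at a time gives
\begin{equation}\label{eq:domination}
  \Ex_S[Y^B] \le p^{|B|}
  \qquad\text{for all disjoint } B,S\subseteq V.
\end{equation}
In particular, $q\in[0,p]^V$.

\subsection{The entropy bound}

\begin{lemma}\label{lem:entropy}
  For every $W\subseteq V$, we have $-\log\Pr(\xi\in\cA)\ge\Ex\big[\sum_{v\in V}i_p(q_v)\big]$.
\end{lemma}

\begin{proof}
  Let $\pi$ be the law of $\xi$. Regard $q$ as a function on $\{0,1\}^W$, with all coordinates equal to $p$ at the points that $Y_W$ never takes. Let $\rho$ be the law of the vector $y$ obtained by first sampling $y_W$ as $\xi_W$ and then sampling the other coordinates independently, with means $q_v(y_W)$. Then
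  \[
    \frac{\rho(Y)}{\pi(Y)} = \prod_{v\notin W}\Big(\frac{q_v}{p}\Big)^{Y_v}\Big(\frac{1-q_v}{1-p}\Big)^{1-Y_v},
  \]
  which is almost surely positive. Since $\Ex_W[Y_v]=q_v$ for $v\notin W$ and $i_p(p)=0$, Jensen's inequality gives
  \[
    \Ex\Big[\sum_{v\in V}i_p(q_v)\Big]
    = \Ex\Big[\log\frac{\rho(Y)}{\pi(Y)}\Big]
    \le \log\Ex\Big[\frac{\rho(Y)}{\pi(Y)}\Big]
    = \log\frac{\rho(\cA)}{\pi(\cA)}
    \le -\log\pi(\cA).\qedhere
  \]
\end{proof}

\section{Upper bounds for the lower tail}\label{sec:upper}

\subsection{The key lemma}

We write $\cH-W$ for the set of edges of $\cH$ that avoid $W$.

\begin{lemma}\label{lem:key}
  Suppose that \eqref{eq:degrees} holds for some $\lambda\in(0,1/r]$, and let $\alpha>0$. There is a set $W\subseteq V$ with $|W|\le\alpha N$ such that
  \[
    D \coloneqq \sum_{A\in\cH-W} d_A\big(\Ex_W[Y^A]-q^A\big)
    \qquad\text{satisfies}\qquad
    \Ex[D^2] \le \frac{3r^2K\lambda}{\alpha}\cdot\mu^2.
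  \]
\end{lemma}

\begin{proof}
  \emph{Step 1: the choice of $W$.} For $S\subseteq V$ and $v\in V$, let $h_v^S\coloneqq\Ex_{S\setminus\{v\}}[Y_v]$, which lies in $[0,p]$ by~\eqref{eq:domination}. Let $W$ be a set that maximises
  \[
    \Psi(S) \coloneqq \sum_{v\in V}\Ex\big[(h_v^S)^2\big]-\frac{p^2}{\alpha}|S|.
  \]
  Since $0\le\Psi(\emptyset)\le\Psi(W)\le p^2N-p^2|W|/\alpha$, we have $|W|\le\alpha N$. For every $U\subseteq V$, the variable $h_v^W$ is a conditional expectation of $h_v^{W\cup U}$. Pythagoras' theorem and the inequality $\Psi(W\cup U)\le\Psi(W)$ therefore give
  \begin{equation}\label{eq:stable}
    \sum_{v\in V}\Ex\big[(h_v^{W\cup U}-h_v^W)^2\big]
    = \sum_{v\in V}\Ex\big[(h_v^{W\cup U})^2-(h_v^W)^2\big]
    \le \frac{p^2}{\alpha}|U|.
  \end{equation}
  Note that $h_v^W=q_v$ when $v\notin W$.

  \smallskip
  \emph{Step 2: telescoping and sampling.} Order $V$ linearly, and let $A_{<v}$ and $A_{>v}$ be the sets of elements of $A$ that precede and follow $v$. Then
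  \begin{equation}\label{eq:telescope}
    Y^A-q^A = \sum_{v\in A}(Y_v-q_v)\,Y^{A_{<v}}\,q^{A_{>v}}.
  \end{equation}
  Let $\tau\coloneqq r\lambda\le1$ and let $U$ contain each vertex with probability $\tau$, independently of the other vertices and of $Y$. From now on, $\Ex$ and $\Ex_W$ also average over $U$. For $u\in V$ and $v\notin W$, define
  \[
    Z_u \coloneqq \frac{Y_u\cdot\mathbf{1}_{u\in U}}{\tau}
    \qquad\text{and}\qquad
    G_v \coloneqq \sum_{A\in\cH-W,\ A\ni v} d_A\,Z^{A_{<v}}\,q^{A_{>v}}.
  \]
  Since $\Ex[Z^B\mid Y]=Y^B$ for every $B\subseteq V$, identity~\eqref{eq:telescope} gives the first equality in
  \[
    D = \sum_{v\notin W}\Ex_W\big[(Y_v-q_v)\,G_v\big]
    = \sum_{v\notin W}\Ex_W\big[(h_v^{W\cup U}-q_v)\,G_v\big].
  \]
  For the second, condition on $U$ and $Y_{(W\cup U)\setminus\{v\}}$. This determines $Y_W$, $q_v$, and $G_v$, and the conditional mean of $Y_v$ is $h_v^{W\cup U}$. By the Cauchy--Schwarz inequality,
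  \begin{equation}\label{eq:CS}
    D^2 \le \Big(\sum_{v\notin W}\Ex_W\big[(h_v^{W\cup U}-q_v)^2\big]\Big)\cdot\Big(\sum_{v\notin W}\Ex_W[G_v^2]\Big).
  \end{equation}
  By~\eqref{eq:stable}, the first factor has expectation at most $p^2\tau N/\alpha$.

  \smallskip
  \emph{Step 3: the second moment.} For all $B,B'\subseteq V\setminus W$, inequality~\eqref{eq:domination} gives
  \[
    \Ex_W[Z^BZ^{B'}] = \tau^{-|B\cap B'|}\,\Ex_W[Y^{B\cup B'}] \le p^{|B|+|B'|}(\tau p)^{-|B\cap B'|}.
  \]
  Expand $G_v^2$ and apply this with $B=A_{<v}$ and $B'=A'_{<v}$. As $|B\cap B'|\le|A\cap A'|-1$ and $q\in[0,p]^V$, we obtain
  \begin{equation}\label{eq:second}
    \Ex_W[G_v^2] \le p^{2r-2}\sum_{A\ni v}d_A\sum_{A'\ni v}d_{A'}(\tau p)^{1-|A\cap A'|},
  \end{equation}
  where $A$ and $A'$ range over $\cH$. Grouping the edges $A'$ by their intersection with $A$ and using~\eqref{eq:degrees}, we see that the inner sum is at most
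  \[
    \sum_{s=1}^r\binom{r-1}{s-1}\Delta_s\cdot(\tau p)^{1-s}
    \le \Big(1+\frac{\lambda}{\tau}\Big)^{r-1}\frac{Ke(\cH)}{N}
    \le \frac{3Ke(\cH)}{N}.
  \]
  Since $\sum_v\sum_{A\ni v}d_A=re(\cH)$, the second factor in~\eqref{eq:CS} never exceeds $3rK\mu^2/(p^2N)$. Hence
  \[
    \Ex[D^2] \le \frac{p^2\tau N}{\alpha}\cdot\frac{3rK\mu^2}{p^2N} = \frac{3r^2K\lambda}{\alpha}\cdot\mu^2.\qedhere
  \]
\end{proof}

\subsection{The argument}\label{sec:argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The set $\cA\coloneqq\{y\in\{0,1\}^V : f(y)\le\eta\mu\}$ is decreasing and contains the zero vector. Let $W$ and $D$ be given by Lemma~\ref{lem:key} with $\alpha\coloneqq\eps/(2K)$. By~\eqref{eq:degrees}, the edges that meet $W$ have total weight at most $|W|\Delta_1\le\eps e(\cH)/2$. Since $q\in[0,p]^V$ and $f(Y)\le\eta\mu$,
  \[
    f(q) \le \sum_{A\in\cH-W}d_Aq^A+\frac{\eps\mu}{2}
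    \le \Ex_W[f(Y)]-D+\frac{\eps\mu}{2}
    \le \Big(\eta+\frac{\eps}{2}\Big)\mu-D.
  \]
  Markov's inequality gives
  \[
    \Pr\big(|D|>\eps\mu/2\big) \le \frac{4\,\Ex[D^2]}{\eps^2\mu^2} \le \frac{24r^2K^2\lambda}{\eps^3} = \eps.
  \]
  Thus, with probability at least $1-\eps$, we have $f(q)\le(\eta+\eps)\mu$ and hence $\sum_v i_p(q_v)\ge\Phi(\eta+\eps)$. As $i_p\ge0$, Lemma~\ref{lem:entropy} completes the proof.
\end{proof}

\begin{remark}
  The set $W$ depends only on $p$, $\alpha$, and the law of $Y$. Moreover, Steps~2 and~3 are unaffected if the weights in $D$ and $G_v$ are multiplied by signs that depend on $Y_W$. So the bound of Lemma~\ref{lem:key} also holds for $\sum_{A\in\cH-W}d_A\,|\Ex_W[Y^A]-q^A|$. This is the edge-by-edge form of approximate independence obtained in~\cite[\S5]{KS}.
\end{remark}

\section{Lower bounds for the lower tail}\label{sec:lower}

The opposite inequality follows from the standard change of measure. We give a condensed version of the arguments in \cite[\S6 and Lemma~22]{KS}.

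\begin{prop}\label{prop:lower}
  For all $p_0,\eps\in(0,1)$ and $K\ge1$, there is an $M$ with the following property. If $M/N\le p\le p_0$ and $\Delta_1\le Ke(\cH)/N$, then, for every $\eta\in[0,1]$,
  \[
    -\log\Pr(X\le\eta\mu) \le (1+\eps)\,\Phi\big((1-\eps)\eta\big).
  \]
\end{prop}

\begin{proof}
  Let $\phi\coloneqq\Phi((1-\eps)\eta)$ and let $q$ now denote a minimiser. We have $q\in[0,p]^V$, since lowering a larger coordinate to $p$ would preserve the constraint and reduce the cost. We first show that $\phi$ is large. By telescoping,
  \[
    \eps\mu \le \mu-f(q) \le p^{r-1}\Delta_1\sum_{v\in V}(p-q_v),
  \]
  so $\sum_v(p-q_v)\ge\eps pN/K$. As $i_p(p)=i_p'(p)=0$ and $i_p''\ge1/p$ on $(0,p]$, we have $i_p(q_v)\ge(p-q_v)^2/(2p)$. The Cauchy--Schwarz inequality now gives
  \begin{equation}\label{eq:phi-large}
    \phi \ge \frac{\eps^2pN}{2K^2} \ge \frac{\eps^2M}{2K^2}.
  \end{equation}

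  Let $\pi$ be the law of $\xi$, let $\rho$ be the product measure with marginals $q$, and let $Y'$ have law $\rho$. Then $\rho(y)/\pi(y)=\prod_v\ell_v(y_v)$, where $\ell_v(1)\coloneqq q_v/p$ and $\ell_v(0)\coloneqq(1-q_v)/(1-p)$. The variable $J\coloneqq\sum_v\log\ell_v(Y'_v)$ is a sum of independent terms and has mean $\phi$.

  Each $\ell_v$ takes values in $[0,1/(1-p_0)]$. The function $x(\log x)^2/(x\log x-x+1)$ extends continuously to this interval, so it is bounded there by some $c=c(p_0)$. Since $\Ex[\ell_v(\xi_v)]=1$,
  \[
    \Var(J) \le \sum_{v\in V}\Ex\big[\ell_v(\xi_v)\big(\log\ell_v(\xi_v)\big)^2\big]
    \le c\sum_{v\in V}\Ex\big[\ell_v(\xi_v)\log\ell_v(\xi_v)\big] = c\phi.
  \]
  Let $t\coloneqq(2c\phi/\eps)^{1/2}$. Chebyshev's inequality gives $\Pr(J>\phi+t)\le\eps/2$. As $\Ex[f(Y')]=f(q)\le(1-\eps)\eta\mu$, Markov's inequality gives $\Pr(f(Y')\le\eta\mu)\ge\eps$. Hence the set $\cB$ of all $y$ with $f(y)\le\eta\mu$ and $\rho(y)\le\exp(\phi+t)\pi(y)$ satisfies $\rho(\cB)\ge\eps/2$, and
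  \[
    -\log\Pr(X\le\eta\mu) \le -\log\pi(\cB) \le \phi+t+\log(2/\eps).
  \]
  By~\eqref{eq:phi-large}, the right-hand side is at most $(1+\eps)\phi$ when $M$ is large enough.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:applications}]
  Since $Ln^{-1/m}\le p<1$, taking $L$ large forces $n$ to be large. We claim that, for some $K\ge1$ depending only on $H$ or $k$,
  \begin{equation}\label{eq:check}
    \Delta_s \le K\cdot n^{-(s-1)/m}\cdot\frac{e(\cH)}{N}
    \qquad\text{for all } s\in\{1,\dotsc,r\}.
  \end{equation}

  In setting~(a), we have $r=e_H$, the weight $d_A$ is the number of copies of $H$ with edge set $A$, and $e(\cH)/N=\Theta(n^{v_H-k})$. A set $B$ of size $s$ and positive degree is the edge set of a copy of some $F\subseteq H$ without isolated vertices, and $\deg B=O(n^{v_H-v_F})$. The definition of $m$ gives $v_F-k\ge(s-1)/m$, which proves~\eqref{eq:check}.

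  In setting~(b), we have $r=k$ and $e(\cH)/N=\Theta(n)$. Here $\Delta_1\le kn$, while $\Delta_s\le\binom{k}{2}$ for $2\le s\le k$. Since $(s-1)/m\le1$, this again proves~\eqref{eq:check}.

  Let $\lambda$ and $M$ be as in Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}. If $L\ge1/\lambda$, then $n^{-1/m}\le\lambda p$, so~\eqref{eq:check} implies~\eqref{eq:degrees}. Moreover, $pN\ge Ln^{-k}\binom{n}{k}\ge L/k^k$ in setting~(a), where $m\ge1/k$, and $pN\ge L$ in setting~(b). Both results therefore apply once $L\ge\max\{1/\lambda,k^kM\}$, and they give the two asserted inequalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS}
B.~Barak, P.~Raghavendra, and D.~Steurer, \emph{Rounding semidefinite programming hierarchies via global correlation}, Proceedings of FOCS 2011, 472--481.

\bibitem{CD}
S.~Chatterjee and A.~Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016), 396--450.

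\bibitem{CV}
S.~Chatterjee and S.~R.~S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. \textbf{32} (2011), 1000--1017.

\bibitem{Chin}
B.~Chin, \emph{A first order phase transition for lower tails in sparse random graphs}, arXiv:2610.27457.

\bibitem{CoD}
N.~Cook and A.~Dembo, \emph{Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs}, Adv. Math. \textbf{373} (2020), 107289.

\bibitem{CDP}
N.~Cook, A.~Dembo, and H.~T. Pham, \emph{Regularity method and large deviation principles for the Erd\H{o}s--R\'enyi hypergraph}, arXiv:2102.09100.

\bibitem{Eld}
R.~Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018), 1548--1596.

\bibitem{EKR}
P.~Erd\H{o}s, D.~J. Kleitman, and B.~L. Rothschild, \emph{Asymptotic enumeration of $K_n$-free graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II, 1976, 19--27.

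\bibitem{FK}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{HL}
D.~Huang and S.~Li, \emph{The lower tail of triangle counts in sparse random graphs}, arXiv:2610.32879.

\bibitem{JKR}
V.~Jain, F.~Koehler, and A.~Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, arXiv:1808.07226.

\bibitem{JPPS}
M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin, \emph{Non-existence probabilities and lower tails in the critical regime via Belief Propagation}, arXiv:2604.04652.

\bibitem{KS}
G.~Kozma and W.~Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698; arXiv:2104.04850.

\bibitem{KP}
M.~Kwan and H.~T. Pham, \emph{Nonlinear lower-tail large deviations at criticality}, arXiv:2610.10233.

\bibitem{Mon}
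A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{Nen}
R.~Nenadov, \emph{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176.

\bibitem{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proceedings of SODA 2012, 373--387.

\end{thebibliography}

\end{document}
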